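\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\mathcal{C}_{\rm h}}
\newcommand{\Cm}{\mathcal{C}_{\rm m}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\bar\sigma}

\begin{document}
\title{From exponential to algebraic escape in the open drivebelt billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The drivebelt billiard has several families of marginally unstable periodic orbits (MUPOs). Dettmann and Georgiou calculated the coefficient $\C$ of its survival probability $P(t)\sim\C/t$ for a hole that meets every family, and proposed from simulations that $P(t)\approx e^{-\gamma t}+\C/t$. We prove an explicit formula for $P(t)$ for a hole of small length $\epsilon$ centred at any boundary point. Its relative error is $O(t^{-\delta})$, uniformly in $\epsilon$ and $t\ge1/\epsilon$, so it covers the exponential regime, the algebraic regime and the crossover. The proposed two-term law follows. Its largest relative error is at most a power of $\epsilon$ if the hole meets every family, and is of exact order $1/\ln(1/\epsilon)$ otherwise. We also determine $\C$ for every finite union of boundary arcs, of any size.
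\end{abstract}

\noindent{\bf
Particles leave a chaotic container through a small opening at an almost constant rate, until the remaining population is dominated by those that linger near regular motion. The decay then changes from an exponential to a power law. Limit theorems for shrinking holes see only the first stage, and results for a fixed hole see only the second. Here both stages are described by one rigorous formula for a table shaped like a belt around two unequal wheels. The regular motions in this table are polygons inscribed in the larger wheel. An opening may intercept some of them and miss others. The intercepted polygons contribute a pure power law. The missed ones exchange particles with the chaotic region, and their contribution is delayed by the time needed to find the opening.
}

\section{Introduction}

The survival probability $P(t)$ of an open dynamical system \cite{PY} is the fraction of an initial ensemble that has not reached a hole by time $t$. For a strongly chaotic billiard $Q$ with a boundary hole of small length $\epsilon$, it decays at a rate close to
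\[
\gamma=\frac{\epsilon}{\pi|Q|}.
\]
MUPOs add an algebraic tail. Dettmann and Georgiou calculated this tail for the stadium \cite{DG09} and then for the drivebelt \cite{DG12}, the convex hull of two discs of unequal radii, neither contained in the other. Their leading-order calculation requires the hole to meet every family of MUPOs, and they left other positions as an open problem. Their simulations suggested that
\begin{equation}\label{two}
P(t)\approx e^{-\gamma t}+\C/t .
\end{equation}
This agrees with the picture of a chaotic saddle with hyperbolic and nonhyperbolic parts, from which the crossover time has been estimated heuristically \cite{APT}.

Rigorous work has treated the two terms separately. For stadia and drivebelts, Bunimovich and Su proved a Poisson law on the time scale $1/\epsilon$ for holes centred at almost every boundary point \cite{BS1}, and later obtained convergence rates \cite{BS2}. Such limit laws do not resolve the crossover, where $P(t)$ is smaller than $\epsilon$. Polynomial escape, finer asymptotics and conditional limit theorems are known for intermittent expanding maps and solenoids \cite{DF,Su,BS3,WS}. Su \cite{Su} singles out Bunimovich billiards as a case remaining to be treated. The passage between hitting-time laws and escape rates is studied in \cite{BDT}.

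In this paper we prove, for a small hole at any position and all $t\ge1/\epsilon$, that
\begin{equation}\label{main}
P(t)=\bigl(1+O(t^{-\delta})\bigr)\left[e^{-\gamma t}+\frac{\Ch}{t}
+\int_0^{t/2}\left(\frac{\Cm}{t-x}+\frac{\Ct\,x}{(t-x)^2}\right)\gamma e^{-\gamma x}\,\dd x\right].
\end{equation}
The constants are explicit. The families hit by the hole determine $\Ch$, and those it misses determine $\Cm$ and $\Ct$. We also find $\lim tP(t)$ for arbitrary fixed holes, which answers the question in \cite{DG12}.

Several ingredients have earlier sources. The linearised collision rule at the end of the larger arc is from \cite{DG12}. The multiplicative random walk of successive sticky intervals appears for the stadium in \cite{AHO,BG}, and for the diameters of the drivebelt in \cite{CZ08,MZ}. Our use of a return map follows Markarian \cite{Ma} and Chernov and Zhang \cite{CZ05}, and our growth lemma follows the standard scheme in \cite{CM}. The one substantial result that we quote without proof is the exponential Young tower for this return map.

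Section II describes the MUPOs and the random walk. Section III gives the estimates needed in the chaotic part of phase space. Section IV calculates the contributions to $P(t)$, proves \eqref{main} and discusses its scaling. Section V concludes.

\section{Circle-type MUPOs and the collision rule}

The particle has unit speed and the radii are $1$ and $r<1$. In Birkhoff coordinates $(z,\theta)$ the larger arc is $|z|\le\phi$, where $\pi/2<\phi<\pi$. We call the four endpoints of the arcs \emph{junctions}. The billiard map $f$ preserves
\[
\dd\mu=\frac{\cos\theta\,\dd z\,\dd\theta}{2|\partial Q|},
\]
and the mean free path is $\bar\ell=\pi|Q|/|\partial Q|$. Let $T$ be the time of the first collision in the hole $H\subset\partial Q$. As in \cite{DG12}, $P(t)=\mu(T>t)$.

A \emph{fixed hole} is a nonempty finite union of open arcs. A \emph{small hole} is an arc of length $\epsilon$ centred at a fixed point $z_0$. Constants $C,c,\delta>0$ may change from line to line. They depend on the table and on the fixed hole or $z_0$, but never on $\epsilon$ or $t$.

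On the larger arc, $f$ is the rotation $z\mapsto z+\pi-2\theta$. Put
\[
\theta_{s,j}=\frac\pi2-\frac{\pi j}{s},\qquad w_s=\frac{2\pi}{s}-2(\pi-\phi).
\]
The families of MUPOs are labelled by the finite set $\mathcal S_\phi$ of coprime pairs $1\le j<s$ with $w_s>0$. The two orientations of a polygon are counted separately, and $(2,1)$ is always present. The polygons of a family have angle $\theta_{s,j}$ and vertices
\[
z=\phi-u-2\pi i/s,\qquad 0\le i<s,\qquad u\in[0,w_s].
\]
Those with $u=0$ or $u=w_s$ are \emph{extreme}, and have exactly one vertex at a junction. If $\theta=\theta_{s,j}+\eta$, then $u$ changes by $2\eta$ at each collision. We call $v=2s|\eta|$ the \emph{speed} of this precession.

Let $Y$ consist of the collisions on an arc that do not immediately follow a collision on the same arc. Let $F$ be the first return map to $Y$, and $\nu$ the normalised restriction of $\mu$. The orbit from a point of $Y$ until its return is an \emph{excursion}. It has $n$ collisions: $m$ on one arc, followed by a bounded number on the straight sides, which are not parallel. Its duration $\sigma$ has mean $\bs=\bar\ell/\mu(Y)$.

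To classify long excursions, fix a large $M$ and choose coprime $s\le M$ and $j$ with $|s(\pi-2\theta)-2\pi j|\le2\pi/M$. The $s$th iterate of the rotation cannot step over the missing part of the circle. A long run therefore requires $\theta=\theta_{s,j}+O(1/m)$, and requires a regular $s$-gon to fit in the arc with room to precess. Thus every sufficiently long excursion is of one of two kinds.
\begin{itemize}
\item A \emph{sliding} excursion has $\cos\theta\asymp1/m$ and bounded duration.
\item A \emph{passage} crosses the interval $[0,w_s]$ of some family, and has $\sigma=w_s\cos\theta_{s,j}/|\eta|+O(1)$.
\end{itemize}
Both kinds start within $O(1/m)$ of the finite set $\Gamma$ of points of $\overline Y$ that are tangential or lie on an extreme polygon. In particular $\nu(n>x)=O(x^{-2})$ and $\mu(n>x)=O(1/x)$, where under $\mu$ we refer to the excursion containing the initial collision. The sliding part of the latter set has measure $O(x^{-2})$.

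A passage ends when a ray would meet the circle at an angular distance $\zeta>0$ beyond a junction. It is reflected by the tangent line instead. Describe the outgoing ray by the coordinates $(\zeta',\theta')$ at which it enters the circle. Comparing directions and angular momenta at the junction $z=\phi$ gives
\begin{equation}\label{kick}
\sin\theta'=2\sin(\theta+\zeta)-\sin\theta,\qquad \zeta'=\theta'-\theta-\zeta .
\end{equation}
Hence $\theta'=\theta+2\zeta+O(\zeta^2)$ and $\zeta'=\zeta+O(\zeta^2)$. The other end is symmetric.

Write $\zeta=\lambda v$, with \emph{overshoot} $\lambda\in(0,1)$, and put $a=4s-1$. To first order, the velocity of precession becomes $v(1-4s\lambda)$, and one period later the position is $v(1-a\lambda)$. If $\lambda>1/a$, the next passage has begun. Otherwise there is a \emph{short excursion} with $m=s-1$ and a second reflection. By \eqref{kick}, three such reflections in succession are impossible. The next passage has speed $v(X(\lambda)+O(v))$, where
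\begin{equation}\label{X}
X(\lambda)=\begin{cases}a-(a^2-1)\lambda,&\lambda<1/a,\\ (a+1)\lambda-1,&\lambda\ge1/a.\end{cases}
\end{equation}
This is the rule of \cite{DG12}. If $\lambda$ is uniform, both branches map onto $[1/a,a]$, so $X$ is uniform there. Consequently
\begin{equation}\label{y}
\E X^{-2}=1,\qquad y_s:=\E X^{-1}=\frac{2a\ln a}{a^2-1}<1,\qquad \E X^{-3/2}<1,
\end{equation}
where the inequalities follow from Jensen's inequality.

\begin{lemma}\label{walk}
Suppose a passage has small speed $v$ and uniform overshoot $\lambda_1$, and let $(2a)^k\le v^{-1/4}$. The successive overshoots $\lambda_i$ and the subsequent speeds $v_i$ can be coupled to independent uniform variables $\lambda_i^*$ so that, with probability $1-O(v^{2/3})$,
\[
\lambda_i=\lambda_i^*+O(v^{2/3}),\qquad v_i=\bigl(1+O(v^{2/3})\bigr)\,v\prod_{l\le i}X(\lambda_l^*)\qquad(i\le k).
\]
\end{lemma}

\begin{proof}
Put $Z=w_s/v$. By \eqref{kick}, on each of the two branches the next values are
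\[
Z^+=Z/X(\lambda)+e_1(\lambda,1/Z),\qquad \lambda^+\equiv e_2(\lambda,1/Z)-Z^+\pmod 1,
\]
where $e_1,e_2$ have bounded derivatives. Call a graph $Z(\lambda)$ over $(0,1)$ standard if $|Z'|\le2$ and $|Z''|\le1$. Along it, $e_2-Z^+$ has first derivative of exact order $Z$ and second derivative $O(Z)$.

Cut $(0,1)$ at the branch point and at the integer values of $e_2-Z^+$. The resulting intervals have length $O(1/Z)$. All but four are mapped onto standard graphs, with distortion $1+O(1/Z)$.

During $k$ steps we have $Z\ge cv^{-3/4}$. Given the intervals containing $\lambda_1,\dots,\lambda_i$, none of them exceptional, $\lambda_{i+1}$ therefore has density $1+O(kv^{3/4})$. The sequence of intervals is thus within $O(k^2v^{3/4})$ in total variation of the sequence selected by independent uniform variables. Since $X$ is Lipschitz and bounded below, the assertions follow.
\end{proof}

\section{Hyperbolic structure of the drivebelt phase space}

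\subsection{Growth of unstable curves}

On an arc of radius $\rho$ put $\psi=z/\rho$, and let $d=\rho\cos\theta$ be the half chord. A curve of slope $\dd\theta/\dd\psi=-\xi$ represents an incoming front of curvature $(1-\xi)/d$. After reflection it focuses at distance $d/(1+\xi)$. We measure curves by the width of the front, $\dd p=\cos\theta\,|\dd z|$, and write $|W|$ for the resulting length.

Let $\tau$ be the path length from the last arc collision of an excursion to the next point of $Y$, where the half chord is $d'$. Both discs lie in $Q$. If a straight side intervenes, then $\tau\ge2d+2d'$. Otherwise $\tau\ge2\max(d,d')+c$, since each arc is at positive distance from the other disc. A nearly tangential orbit always proceeds to the other arc, so $\tau\ge c$ in both cases. Hence there is $\xi_0\in(0,1/2]$ with $d'/(\tau-d)\le1-\xi_0$.

A $C^1$ curve in $Y$ is \emph{unstable} if $\xi\in[\xi_0,1]$. At the $m$th collision its slope is $\xi_m=\xi/(1+2(m-1)\xi)$. The expansion of $F$ and the next slope are
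\begin{equation}\label{J}
J=\bigl(1+2(m-1)\xi\bigr)\Bigl(\frac\tau d-1\Bigr)+\frac{\xi\tau}{d},\qquad
\xi'=1-\frac{d'}{\tau-d/(1+\xi_m)} .
\end{equation}
So images of unstable curves are unstable, and $J\ge1+2m\xi_0$. For sliding excursions $J\ge cm^2$. Within an excursion, $f^i$ expands by at least $ci$.

A diverging front contains at most one ray aimed at a given junction, so each collision cuts it into at most five pieces. During a long run, the collision points, and hence $m$, are monotone along the curve. This gives the following count.
\begin{quote}
(P) For each $i$, an unstable curve has at most $C$ smooth pieces with $m=i$. Its part with $n>i$ consists of at most $C$ intervals on which $f^i$ is smooth.
\end{quote}
The same count applies to the fan of rays issuing from a boundary point. Such a fan has $\xi\ge1/2$ at its next arc collision.

Let $J_l$ be the expansion of $F^l$, and put
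\[
\Sigma_l(W)=\sum_V\sup_V J_l^{-1},
\]
summing over the maximal pieces $V\subset W$ on which $F^l$ is smooth. Call $W$ \emph{admissible} if it is the image of an unstable curve on which $F^2$ is smooth.

\begin{lemma}\label{growth}
There is $\vartheta<1$ such that $\Sigma_l(W)\le C(\vartheta^l+|W|)$ for all admissible $W$ and all $l\ge0$.
\end{lemma}

\begin{proof}
\emph{Distortion.} Let $F$ be smooth on an unstable curve $V$. The Euclidean length of $FV$ is $O(|FV|^{1/2})$. At the last arc collision we have $|\dd\psi|\le C\,\dd p'$ and $|\dd\theta|\le|\dd\psi|/m$, where $p'$ is length on $FV$. Also $md\ge c$. Thus $\tau$, $\ln d$ and $d'$ oscillate by $O(|FV|^{1/2})$.

By \eqref{J}, $\ln J$ and $\xi'$ are uniformly Lipschitz in these three quantities and $\xi$, and $|\partial\xi'/\partial\xi|\le1-\xi_0$. Summing geometric series shows that $J_l$ varies by a bounded factor on each smooth piece, uniformly in $l$.

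\emph{Curves near $\Gamma$.} Near a tangential point, (P) and $J\ge cm^2$ give $\Sigma_1=o(1)$.

Suppose next that $W$ is close to an extreme polygon. One of its two preceding excursions was a passage, with the same $m$ at all points of $W$. By \eqref{X}, the passages starting on $W$ have values of $m$ within a factor $a^2+o(1)$ of one another. These values lie in one residue class modulo $s$, and each belongs to one piece. There is at most one further piece, with $m=s-1$.

Here $\tau/d\to4$, so \eqref{J} gives $\xi\ge2/3-o(1)$ and $J\ge(1-o(1))(4m+5/3)$. Therefore
\[
\Sigma_1(W)\le\frac{\ln(4s-1)}{2s}+\frac1{4s-7/3}+o(1)\le\frac{\ln7}{4}+\frac3{17}+o(1)<0.7 .
\]
For fixed $l$, the first $l$ images of a curve sufficiently close to $\Gamma$ stay close to $\Gamma$. Hence $\Sigma_l(W)\le0.7^l$.

\emph{Other short curves.} Fix $l$, and let curves $W$ shrink to $x\in\overline Y\setminus\Gamma$. Off the tangential set $f$ is a homeomorphism, so the orbit of $x$ avoids $\Gamma$. The first $l$ excursions of points near $x$ therefore have bounded length.

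During these excursions the orbit of $x$ meets junctions at most $Cl$ times. Indeed, a run that meets the same junction twice lies on an inscribed polygon. As $x\notin\Gamma$, this polygon has $w_s=0$, and nearby runs have at most $2s$ collisions.

Each meeting with a junction contributes one simple, piecewise analytic singular arc through $x$. These arcs divide a small disc into at most $2Cl$ sectors, each with a fixed itinerary. A given itinerary occupies an interval of $W$, because the successive collision points are monotone. Thus $\Sigma_l(W)\le Cl(1+2\xi_0)^{-l}$ eventually, with $C$ independent of $l$.

\emph{Iteration.} By compactness there is $l_0$ such that $\Sigma_{l_0}\le1/2$ on all sufficiently short admissible curves. Similarly $\Sigma_1$ is bounded. Subdivision gives $\Sigma_{l_0}(W)\le1/2+C|W|$ for every admissible $W$. The distortion bound then yields
\[
\Sigma_{l+l_0}(W)\le\tfrac12\Sigma_l(W)+C|W|,
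\]
which proves the lemma.
\end{proof}

For $G\ge0$ on $Y$, let $\|G\|=\sup_W\int_WG\,\dd p$ over unstable curves. Then
\begin{equation}\label{pull}
\int_WG\circ F^l\,\dd p\le\Sigma_l(W)\|G\| .
\end{equation}
Foliate $Y$ by parallel beams, for which $\xi=1$. The measure $\nu$ is proportional to $\dd p\,\dd\omega$, where $\omega$ is the direction of the beam. For large $x$, the set $\{x<\sigma\le2x\}$ involves a set of directions of measure $O(1/x)$. On each beam it lies in boundedly many intervals of length $O(1/x)$. Its first two excursions are short or have $m\asymp x$, so by (P) they contribute a bounded factor to $\Sigma_l$. Lemma \ref{growth} applies from then on, and gives
\begin{equation}\label{pair}
\int_{\{x<\sigma\le2x\}}G\circ F^l\,\dd\nu\le\frac Cx\Bigl(\vartheta^l+\frac1x\Bigr)\|G\|\qquad(l\ge2).
\end{equation}

Let $h$ indicate that an excursion meets the hole. For a small hole,
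\begin{equation}\label{widths}
\|1_{\{\sigma>x\}}\|\le C/x,\qquad \|h\|\le C\epsilon\ln(1/\epsilon).
\end{equation}
The first bound follows from the location of long excursions. For the second, the points with $n>1/\epsilon$ occupy length $O(\epsilon)$. By (P), those with their $i$th collision in $H$ occupy length at most $C\epsilon/(i+1)$, and we sum over $i\le1/\epsilon$. This also bounds the norm of the number of hits among the first $1/\epsilon$ collisions of an excursion.

\subsection{Decorrelation}

We use the following result of Chernov and Zhang \cite{CZ05}, established in the proof of their Theorem 3 (see also \cite[Sec.~9.3]{BS1}).
\begin{quote}
The return map $(F,\nu)$ of a drivebelt is mixing and is modelled by a Young tower \cite{Yo} with exponential tails.
\end{quote}
The proof of Lemma \ref{growth} includes a check of their expansion condition, for a power of $F$, that covers all the families $s\ge3$.

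From now on $t$ is large, $L=\ln t$ and $g=\lceil L^2\rceil$. A quantity is \emph{negligible} if it is $O(t^{-A})$ for every $A$. The symbol $\lesssim$ suppresses a factor $CL^C$. Excursions are numbered from the one containing the initial collision, which has index $0$. The \emph{record} of an excursion lists its flight times, its collisions in $H$, and its family if it is a passage.

\begin{lemma}\label{mix}
Outside a negligible set, the first $t^3$ records agree, up to total time error $O(1/t)$, with a process having the following property. Under either $\mu$ or $\nu$, an event determined by indices at most $i\ge0$ and an event determined by indices at least $i+g$ are independent up to a negligible error. The second event has its $\nu$-probability, up to a negligible error.
\end{lemma}

\begin{proof}
Replace $F^ix$ by a representative of its tower cylinder over the times $i-g/3,\dots,i+g/3$. This moves it by $O(e^{-cg})$.

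Take $c'$ small. Outside a set of measure $O(e^{-c'g})$, an excursion has at most $e^{c'g}$ collisions. Moreover, all of these stay at least $e^{-3c'g}$ from tangency, from the junctions and from the endpoints of $H$. Derivatives along an excursion are polynomially bounded in $n$ and $1/\cos\theta$. So the two records agree as claimed.

On the quotient tower, the $l$th transfer operator image of the indicator of any union of $l$-cylinders is uniformly bounded in Young's norm, by bounded distortion. Her spectral gap \cite{Yo} then gives independence under $\nu$ with error $O(e^{-cg})$. If the tower is periodic, we work on one cyclic component, which projects to $\nu$ because $F$ is mixing.

Finally, $\mu$ is obtained from $\mu(Y)\nu$ by summing over the $n$ possible initial collisions of excursion $0$. Discarding $n>e^{c'g}$ gives the statement for $\mu$.
\end{proof}

All our estimates tolerate errors $O(1)$ in time thresholds, so we do not distinguish the two processes.

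\subsection{Finding the hole}

Let $N$ be the index of the excursion in which the particle escapes. Put $n_*=L^5/\epsilon$ for a small hole, where we assume $t\ge1/\epsilon$. Put $n_*=L^5$ for a fixed hole.

\begin{lemma}\label{hit}
The event $N>n_*$ is negligible. For a small hole with $t\le\epsilon^{-2}$, under either $\mu$ or $\nu$ and for all $l\ge0$,
\begin{equation}\label{expo}
\Pr(N\ge l)=e^{-\gamma\bs l}\bigl(1+O(\epsilon^{1/6})\bigr)+\text{negligible}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{block}
\nu(N<M)=M\gamma\bs\bigl(1+O(\epsilon^{1/5})\bigr)\qquad(1\le M\le2\epsilon^{-1/2}).
\end{equation}
The mean number of hits in $M$ excursions is $M\mu(H)/\mu(Y)=M\gamma\bs$. This gives the upper bound.

For the lower bound put $n_0=\epsilon^{-1/4}$. Count only hits whose angle is more than $1/n_0$ from $\pm\pi/2$ and from every $\theta_{s,j}$. This loses a fraction $O(1/n_0)$ of the mean. An excursion containing such a hit has $O(n_0)$ collisions. By \eqref{kick}, so does any passage among the next two excursions.

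Fix $z\in H$ and consider the fan of these rays. The first flight has length at least $2r\cos\theta$, so $\cos\theta\,\dd\theta\le C\,\dd p$ at the next collision. By (P), the fan reaches $Y$ in $O(n_0)$ unstable curves. Each of the next two excursions contributes a factor $O(\ln n_0)$ to $\Sigma_l$, after which the curves are admissible.

By Lemma \ref{growth}, \eqref{pull} and the remark after \eqref{widths}, the number of counted hits in any one later excursion has integral $O(n_0\epsilon\ln^3(1/\epsilon))$ over the fan. By (P), the same bound holds for the rest of the current excursion. Integrating over $z$, the mean number of pairs of counted hits is $O(M^2n_0\epsilon^2\ln^3(1/\epsilon))$. Bonferroni's inequality proves \eqref{block}.

In particular $\nu(h=1)\ge c\epsilon$, and for a fixed hole $\nu(h=1)>0$. Looking only at every $g$th excursion, Lemma \ref{mix} shows that $N>n_*$ is negligible.

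For \eqref{expo} we may thus assume $l\le n_*$. Split the indices into $K$ blocks of length $M=\lceil\epsilon^{-1/2}\rceil$, separated by gaps of length $g$. Put $q=\nu(N\ge M)$. Up to negligible errors, the probability of avoiding $H$ in all blocks is $q^K$. The probability of doing so while hitting $H$ in a specified gap is at most $g\gamma\bs\,q^{K-2}$, as we see by dropping the two adjacent blocks. Since $Kg\epsilon\lesssim\epsilon^{1/2}$, equation \eqref{block} gives \eqref{expo} for $\nu$.

For $\mu$, treat the first $g$ indices as one more gap. Its cost is controlled by
\[
\mu(N<g)\le\mu(n>\epsilon^{-1/2})+\epsilon^{-1/2}g\gamma\bs\lesssim\epsilon^{1/2}. \qedhere
\]
\end{proof}

\section{Asymptotic survival probability}

We follow orbits near a MUPO for $k=\lfloor\kappa L\rfloor$ passages. The constant $\kappa>0$ is so small that $(2a)^k\le t^{1/10}$ for every family. One more smallness condition is imposed below. Fix $\beta\in(0,1/100]$ with $\vartheta^k\le Ct^{-20\beta}$.

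For a small hole, a family is \emph{hit} if $z_0$ is a vertex of one of its polygons, including the extreme ones. Otherwise it is \emph{missed}.

\subsection{Orbits that start near a MUPO}

Let $H_s$ be the set of $u\in(0,w_s)$ whose polygon has a vertex in $H$. A slowly precessing orbit can survive only in a component $I$ of $(0,w_s)\setminus\overline{H_s}$. Let $\chi(\lambda)$ indicate that it survives its arrival at a given end of $I$, and assign to that end the number $y=\E[\chi/X]$.

An end in the interior of $(0,w_s)$ has $y=0$. At the end $0$ or $w_s$, number the vertices of the extreme polygon $0,\dots,s-1$ in order of visit, starting at the junction. There are three cases.
\begin{itemize}
\item If no vertex lies in $\overline H$, then $y=y_s$.
\item If vertex $0$ lies in $\overline H$, then $y=0$.
\item Otherwise let $i_-$ and $i_+$ be the least and greatest labels of vertices in $\overline H$. Then
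\begin{equation}\label{partial}
y=\frac1{4s}\ln\bigl[(4i_--1)\,(4(s-i_+)-1)\bigr].
\end{equation}
\end{itemize}
In the last case the hole lies just beyond the range of these vertices. To first order, vertex $i$ exceeds its range by $v(\lambda-1+i/s)$ on its last visit before the reflection. On its first visit afterwards it exceeds it by $v(i/s-(4i-1)\lambda)$. Survival therefore means
\[
\frac{i_-}{s(4i_--1)}<\lambda<1-\frac{i_+}{s}.
\]
This interval lies in $\lambda>1/a$, and integrating $1/X$ over it gives \eqref{partial}.

With $y_I^\pm$ the numbers at the two ends of $I$, define
\begin{equation}\label{C}
\C_{s,j}=\frac{s\cos^2\theta_{s,j}}{2|\partial Q|}\sum_I|I|^2\,\frac{(1+y_I^-)(1+y_I^+)}{1-y_I^-y_I^+},
\qquad \C=\sum_{(s,j)\in\mathcal S_\phi}\C_{s,j}.
\end{equation}

We need to exclude jumps over a small hole. Call a passage \emph{slow} if $v<\epsilon/4$. For a hit family, $H_s$ contains an interval of length at least $\epsilon/2$, so no particle survives a complete slow passage. If $\gamma t\ge L/4$, a passage of duration at least $t/(5k)$ has speed $O(\kappa\epsilon)$. We take $\kappa$ small enough for the following to hold.
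\begin{quote}
(S) If $\gamma t\ge L/4$, a passage of duration at least $t/(5k)$ is slow, and so are the passages immediately before and after it.
\end{quote}

Call the start \emph{sticky} if excursion $0$ is a passage with $\sigma>t^{3/4}$. In that case let $T_0$ be the smaller of $T$ and the time at which the $k$th subsequent passage ends.

\begin{lemma}\label{start}
Let the hole be fixed, or small with $\gamma t\ge L/4$. Uniformly for $t/3\le x\le2t$,
\[
\mu\bigl(\text{sticky start in the family }(s,j),\ T_0>x\bigr)=\C_{s,j}/x+O(t^{-1-\delta}).
\]
For a small hole and a hit family, $T_0>t/3$ implies $N\le2$.
\end{lemma}

\begin{proof}
Consider first a small hole and a hit family. If $T_0>t/3$, the particle reaches a passage of duration at least $t/(5k)$. By (S), this is the initial passage or the next one, both are slow, and escape occurs during one of them or the turn between them. This proves the last assertion, and shows that jumps over the hole play no role. For a fixed hole, jumps are impossible because all the speeds are $O(t^{-1/2})$.

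A point in a passage is specified by $\eta$, the final overshoot $\lambda_1$ and the number of collisions remaining. The rotation preserves $\mu$, so in these variables the measure is
\[
\frac{\cos\theta}{2|\partial Q|}\,v\,\dd\lambda_1\,\dd\eta
\]
times counting measure. Up to a relative error $O(v)$ and a displacement $O(v)$ in $u$, this is
\[
\frac{s\cos\theta_{s,j}}{2|\partial Q|}\,\dd u\,\dd\eta\,\dd\lambda_1 .
\]

Let $u\in I$ lie at distance $D_0$ from the end towards which it precesses. Apply Lemma \ref{walk}, and put
\[
D_k=D_0+|I|\sum_{i=1}^k\prod_{l\le i}\frac{\chi_l(\lambda_l^*)}{X(\lambda_l^*)},
\]
where $\chi_l$ alternates between the two ends. Outside a fraction $O(v^{1/2})$ of initial conditions,
\[
T_0=\bigl(1+O(v^{1/2})\bigr)D_k\cos\theta_{s,j}/|\eta|+O(k).
\]
The excluded fraction covers failure of the coupling, overshoots near a discontinuity of $\chi_l$, and starting points within $O(v)$ of an end. Its integral over $|\eta|\le Ct^{-3/4}$ is $O(t^{-9/8})$. Starting points in $H_s$ contribute no more than this error.

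The event $T_0>x$ thus corresponds to $|\eta|<D_k\cos\theta_{s,j}/x$. This lies within the sticky range because $D_k\le Ct^{1/10}$. For a hit family it also lies within the slow range, because then $D_k\le2w_s$. Finally, summing over the two directions of precession,
\[
\sum_\pm\int_I\E D_k\,\dd u=|I|^2\left(1+\frac{y_I^-+y_I^++2y_I^-y_I^+}{1-y_I^-y_I^+}\right)+O(y_s^k).
\]
This gives \eqref{C}.
\end{proof}

For a small hole, let $\Ch$ and $\Cm$ be the sums of $\C_{s,j}$ over the hit and the missed families, so that $\C=\Ch+\Cm$. A missed family has
\begin{equation}\label{missed}
\C_{s,j}=\frac{sw_s^2\cos^2\theta_{s,j}}{2|\partial Q|}\,\frac{1+y_s}{1-y_s}.
\end{equation}
We also define
\begin{equation}\label{tilde}
\Ct=\sum_{\rm missed}\frac{2\cos\theta_{s,j}}{\bar\ell}\,\C_{s,j}.
\end{equation}

\subsection{Orbits that are captured later}

Fix a threshold $b\in[t^{1-4\beta},t^{1-\beta}]$ and put $\Delta=bL^5$. An excursion is \emph{big} if $\sigma>b$. For a big excursion $i$, let $U_i$ be the total duration of the big ones among the next $k$ passages. It is determined by the next $2k$ excursions.

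Let $\mathcal A_i(x)$ be the event that excursion $i$ is big, belongs to a missed family, and satisfies
\[
U_i\le x<\sigma_i+U_i .
\]
This event marks exactly one excursion in each cluster of big excursions lasting longer than $x$.

\begin{lemma}\label{later}
Uniformly for $t/3\le x\le2t$, we have $\nu(\mathcal A_0(x))=\bs\,\Ct/x^2+O(t^{-2-\delta})$.
\end{lemma}

\begin{proof}
Use the coordinates in the proof of Lemma \ref{start}, with one point for each passage. Up to errors $O(1)$ in $\sigma$, the durations in the family $(s,j)$ have density $2c_{s,j}\sigma^{-3}(1+O(1/\sigma))$ under $\nu$, where
\[
c_{s,j}=\frac{sw_s^2\cos^3\theta_{s,j}}{|\partial Q|\,\mu(Y)} .
\]
Put $S=\sum_{i\le k}\prod_{l\le i}X(\lambda_l^*)^{-1}$. By \eqref{y} and Minkowski's inequality, $\E S^{3/2}\le C$.

Outside a set of measure $O(b^{-5/2})$, Lemma \ref{walk} gives $U_0=\sigma S(1+O(b^{-1/2}))+O(kb)$. So the contribution of the family lies, up to acceptable errors, between two expressions of the form
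\[
c_{s,j}\,\E\left[\min\Bigl(\frac{1+S}{x_1},\frac1b\Bigr)^2-\frac{S^2}{x_2^2}\right]_+,\qquad x_1,x_2=x+O(\Delta).
\]
Put $M=x/b$. The bracket vanishes for $S>2M$. For $S\le2M$ it is at most
\[
x^{-2}\bigl(1+2S+O((1+S)^2\Delta/x)\bigr),
\]
with equality for $S\le M/2$. The moment bound gives
\[
\E[(1+S)^2;S\le2M]\le CM^{1/2},\qquad \E[1+S;S>M/2]\le CM^{-1/2}.
\]
Since $\Delta/x=L^5/M$ and $M\ge t^\beta/3$, the contribution is
\[
\frac{c_{s,j}}{x^2}\bigl(1+2\E S+O(t^{-\delta})\bigr)=\frac{c_{s,j}}{x^2}\,\frac{1+y_s}{1-y_s}+O(t^{-2-\delta}).
\]
Summing over missed families and using $\bs=\bar\ell/\mu(Y)$ completes the proof.
\end{proof}

\subsection{Asymptotic $P(t)$}

\begin{theorem}\label{fixed}
For every drivebelt and every fixed hole there is $\delta>0$ such that
\[
P(t)=\C/t+O(t^{-1-\delta}),
\]
with $\C$ given by \eqref{C}.
\end{theorem}

\begin{theorem}\label{uniform}
For every drivebelt and every $z_0\in\partial Q$ there are $\epsilon_0,\delta>0$ with the following property. For the hole of length $\epsilon$ centred at $z_0$, equation \eqref{main} holds uniformly for $0<\epsilon<\epsilon_0$ and $t\ge1/\epsilon$, with the constants \eqref{C}, \eqref{missed} and \eqref{tilde}. For $t\le1/\epsilon$ we have $P(t)=e^{-\gamma t}+O(\epsilon^\delta)$.
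\end{theorem}

\begin{proof}[Proof of both theorems]
We distinguish two ranges.
\begin{itemize}
\item In range 1 the hole is fixed, or $1/\epsilon\le t^{1-3\beta}$. Here we take $b=t^{1-\beta}$.
\item In range 2, $t^{1-3\beta}<1/\epsilon\le t$. Here we take $b=t^{1-4\beta}$.
\end{itemize}
In both ranges $n_*\lesssim t$. For a small hole $\C\ge c$, so the bracket in \eqref{main} is at least $e^{-\gamma t}+c/t$. We may therefore discard events of measure $O(t^{-1-\delta})$. Only indices up to $2n_*$ are considered below.

\medskip\noindent\emph{Step 1: events discarded in both ranges.}

(a) We discard $N>n_*$, and any failure of
\[
\sum_{1\le i<l}\sigma_i1_{\{\sigma_i\le b\}}=l\bs+O(\Delta)\qquad(l\le2n_*).
\]
The first event is negligible by Lemma \ref{hit}. For the second, set aside the first $g$ terms, round the others to multiples of $t^{-2}$, and split them into residue classes modulo $g$. Each rounded term takes polynomially many values. By Lemma \ref{mix}, each class is therefore within negligible total variation of an independent sequence. Its terms are at most $b$ and have variance $O(L)$. By Bernstein's inequality, a deviation larger than $bL^2$ in any class is negligible. Truncation changes the total mean by $O(n_*/b)$.

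(b) We discard non-sticky starts with a big excursion of index at most $3g$. Apart from a sliding set of measure $O(t^{-3/2})$, a non-sticky start has $n\le Ct^{3/4}$. On that set $\mu$ projects to at most $Ct^{3/4}\nu$. So the measure is $\lesssim t^{3/4}b^{-2}+t^{-3/2}$.

(c) We discard sticky starts with a big excursion of index greater than $k$. The starts with $\sigma_0>t^2$ have measure $O(t^{-2})$. For the others, sum \eqref{pair} over dyadic $x\in[t^{3/4},t^2]$ with weight $Cx$, and use \eqref{widths}. The indices up to $3g$ contribute $\lesssim(\vartheta^k+t^{-3/4})/b$. By Lemma \ref{mix}, the later indices contribute $\lesssim t^{-3/4}n_*b^{-2}$.

All these bounds are $O(t^{-1-\delta})$. Let $U$ be the time spent in big excursions before escape. On the remaining set,
\begin{equation}\label{split}
T=\bs N+U+O(\Delta),\qquad\text{and}\quad U=T_0+O(\Delta)\ \text{ for a sticky start}.
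\end{equation}

\medskip\noindent\emph{Step 2: range 1.} A big excursion with index greater than $3g$ has probability $\lesssim n_*b^{-2}\lesssim t^{-1-\beta}$, and $\bs n_*=O(\Delta)$. Thus $T=T_0+O(\Delta)$ for a sticky start, and $T=O(\Delta)$ otherwise. Lemma \ref{start} gives $P(t)=\C/t+O(t^{-1-\delta})$.

This proves Theorem \ref{fixed}. It also proves \eqref{main} in range 1, where $e^{-\gamma t}$ is negligible and the integral equals $\Cm/t+O(1/(\gamma t^2))$.

\medskip\noindent\emph{Step 3: range 2, early times.} Now $\epsilon\Delta\lesssim t^{-\beta}$. The probability of having any big excursion is $\lesssim t^{-3/4}+n_*b^{-2}\lesssim t^{-3/4}$. If $\gamma t\le L/4$, then $e^{-\gamma t}\ge t^{-1/4}$. So \eqref{split} and \eqref{expo} give $P(t)=e^{-\gamma t}(1+O(t^{-\delta}))$. This is \eqref{main}, whose other terms are $O(1/t)$.

Using the parameters attached to the time $1/\epsilon$ at all earlier times gives the last assertion of Theorem \ref{uniform}. From now on $\gamma t>L/4$.

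\medskip\noindent\emph{Step 4: two more discarded events.}

(d) We discard orbits with two big excursions whose indices exceed $3g$ and differ by more than $k$. Use \eqref{pair} for separations up to $g$, and Lemma \ref{mix} for larger ones. The expected number of such pairs is
\[
\lesssim n_*\bigl[(\vartheta^k+1/b)\,b^{-2}+n_*b^{-4}\bigr]\lesssim t^{-1-12\beta}.
\]

(e) We discard orbits with a hit within $2g$ indices of a big excursion that has index greater than $3g$ and belongs to a missed family. We also discard sticky starts in a missed family with a hit of index at most $3g$.

Such a hit cannot occur within $k$ indices of the excursion in question, because the orbit stays close to polygons that avoid the hole. For the other indices use \eqref{pair} and \eqref{widths}, together with time reversal for earlier hits. Time reversal preserves $\nu$ and the runs on the arcs, and shifts the index of a collision on a straight side by one. The total measure is
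\[
\lesssim\frac{n_*\epsilon}{b}\Bigl(\vartheta^k+\frac1b\Bigr)+\epsilon(\vartheta^k+t^{-3/4})+t^{-2}=O(t^{-1-\delta}).
\]

We call the set remaining after (a)--(e) \emph{good}. Changing $t$ by $O(\Delta)$ changes the bracket in \eqref{main} by a factor $1+O(t^{-\delta})$. By \eqref{split}, it is therefore enough to evaluate the probability of $\bs N+U>t$ on the good set. We split according to the size of $\bs N$.

\medskip\noindent\emph{Step 5: $\bs N>t/2$.} By \eqref{expo}, the event $\bs N>t$ contributes the term $e^{-\gamma t}$.

If $t/2<\bs N\le t$, then either the start is sticky or some excursion $i>3g$ is big. Drop the survival condition within $g$ indices of that excursion, and apply Lemmas \ref{mix} and \ref{hit}. Up to a negligible term, the probability is
\[
\lesssim(t^{-3/4}+n_*b^{-2})\,e^{-\gamma t/2}\lesssim t^{-1/4}\bigl(e^{-\gamma t}+1/t\bigr).
\]
This is absorbed in the error.

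\medskip\noindent\emph{Step 6: $\bs N\le t/2$ with a sticky start.} Here $T_0>t/3$. For a hit family, Lemma \ref{start} gives $N\le2$. These families therefore contribute $\Ch/t+O(t^{-1-\delta})$.

For a missed family, (e) allows us to replace $N$ by the first hit after index $3g$. By Lemma \ref{mix}, this is independent of $T_0$. Condition on it and apply Lemma \ref{start} with $x=t-\bs N+O(\Delta)$.

By \eqref{expo}, the distribution function of $\bs N$ is within $O(t^{-\delta})$ of the exponential law with rate $\gamma$. The function $(t-x)^{-1}1_{\{x\le t/2\}}$ has total variation $O(1/t)$. The contribution is thus
\[
\int_0^{t/2}\frac{\Cm}{t-x}\,\gamma e^{-\gamma x}\,\dd x+O(t^{-1-\delta}).
\]

\medskip\noindent\emph{Step 7: $\bs N\le t/2$ with a non-sticky start.} By (b) and (d), the big excursions have indices greater than $3g$, all within $k$ of one another. They therefore belong to one family. Since $U>t/2$, one of them lasts at least $t/(5k)$ and is reached before escape. The particle has survived the complete passage preceding it, so by (S) the family is missed.

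Let $N_i$ be the first hit after index $i+2g$. For $3g<i\le n_*$ define
\[
\mathcal B_i=\{N>i-g\}\cap\{\bs N_i\le t/2\}\cap\mathcal A_i(t-\bs N_i).
\]
On the good set, a big excursion $i\le N$ of a missed family has $N=N_i$, by (e). The intervals $[U_i,U_i+\sigma_i)$ belonging to the big excursions partition $[0,U)$. Hence, on the good set, exactly one $\mathcal B_i$ occurs if the event of this step holds, and none occurs otherwise.

Off the good set, the number of $\mathcal B_i$ that occur is at most $2k+1$ plus the number of pairs counted in (d). So the required probability is $\sum_i\mu(\mathcal B_i)+O(t^{-1-\delta})$.

For each value of $N_i$, the three conditions in $\mathcal B_i$ depend on blocks of indices at least $g$ apart. Lemmas \ref{mix}, \ref{hit} and \ref{later} give, for $\bs i\le t/2$,
\[
\mu(\mathcal B_i)=e^{-\gamma\bs i}\int_{\bs i}^{t/2}\frac{\bs\,\Ct}{(t-x)^2}\,\gamma e^{-\gamma(x-\bs i)}\,\dd x+O(t^{-2-\delta}).
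\]
For larger $i$ the event is empty. There are $\lesssim t$ indices, so the sum is
\[
\int_0^{t/2}\frac{\Ct\,x}{(t-x)^2}\,\gamma e^{-\gamma x}\,\dd x+O(t^{-1-\delta}).
\]
Adding Steps 5, 6 and 7 proves \eqref{main}.
\end{proof}

If the hole lies inside the range of every family, each family has two components. Their lengths are the $\phi_1$ and $\phi_2$ of \cite{DG12}, and each has end values $0$ and $y_s$. Since
\[
2y_s=\frac{(4s-1)\ln(4s-1)}{2s(2s-1)},
\]
Theorem \ref{fixed} then proves the formula of Dettmann and Georgiou.

\subsection{Scaling}

Theorem \ref{uniform} determines the accuracy of \eqref{two}. It also gives a scaling limit in which both terms are visible.

\begin{corollary}
Fix $z_0$ and let $\epsilon\to0$.
\begin{enumerate}
\item The largest relative error of the two-term law is
\[
\sup_{t\ge1/\epsilon}\left|\frac{P(t)}{e^{-\gamma t}+\C/t}-1\right|=
\begin{cases}
O(\epsilon^\delta),&\text{if every family is hit},\\[4pt]
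\dfrac{(1+o(1))(\Cm+\Ct)}{\C\,\ln(1/\epsilon)},&\text{otherwise}.
\end{cases}
\]
\item Define the crossover time by
\[
\gamma t_*=\ln\frac1{\gamma\C}+\ln\ln\frac1\gamma .
\]
For each real $x$, at $t=t_*+x/\gamma$ we have $tP(t)/\C\to1+e^{-x}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If every family is hit, the integral in \eqref{main} vanishes. In general it equals
\[
\frac{\Cm}{t}+\frac{\Cm+\Ct}{\gamma t^2}+O\Bigl(\frac1{\gamma^2t^3}\Bigr).
\]
The relative error of \eqref{two} is therefore
\[
\frac{\Cm+\Ct+O(1/(\gamma t))}{\gamma t\,(\C+te^{-\gamma t})}+O(t^{-\delta}).
\]
Fix $\alpha\in(0,1)$. For $\gamma t\le(1-\alpha)\ln(1/\epsilon)$ this is at most a power of $\epsilon$. For larger $t$ it is at most $(1+o(1))(\Cm+\Ct)/(\C\gamma t)$, and this bound is attained at $\gamma t=(1+\alpha)\ln(1/\epsilon)$. Letting $\alpha\to0$ proves the first part.

For the second part, note that $te^{-\gamma t}/\C\to e^{-x}$ at the stated time.
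\end{proof}

\section{Discussion and conclusions}

We have obtained the survival probability of the open drivebelt at all times, for a small hole in any position. The three algebraic terms in \eqref{main} describe different histories. The first comes from particles that start near a hit family and precess into the hole. The second comes from particles that start near a missed family and afterwards search for the hole chaotically. The third comes from particles captured by a missed family during that search.

Hit and missed families can coexist in one table. For example, with $\phi=2.5$ and $z_0=1.5$, the diameters are hit while the triangles and squares are missed. All three algebraic terms are then present.

Equation \eqref{C} also shows where a hole should be placed to make late escape slowest. Since $y_I^\pm\le y_s$, the coefficient $\C$ is largest when the closure of the hole avoids every MUPO. It is then the sum of \eqref{missed} over all families, whatever the size of the hole. For the diameters, this weight exceeds that of a very small hole at the end of the arc by the factor
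\[
\frac1{1-y_2}=\frac1{1-\frac7{24}\ln7}\approx2.31 .
\]
The factor $(1+y_s)/(1-y_s)$ in \eqref{missed} is the analogue of the one that B\'alint and Gou\"ezel found in the anomalous central limit theorem for the stadium \cite{BG}.

We have not optimised $\delta$. Our constants are not uniform as $z_0$ approaches a vertex of an extreme polygon, although the vertex itself is covered. Nor are they uniform as $\phi\to\pi$, when the number of families diverges. A joint limit in $\epsilon$ and $\pi-\phi$, which would connect \eqref{main} with escape from the circle, remains open.

\end{document}
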